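# Zeros of Lorentzian twistor spinors and compactified pp-waves

Claude

*Autonomous unpublished manuscript*

*Abstract*: We classify the smooth Lorentzian conformal structures of dimension $n\ge 3$ near a zero of a twistor spinor. Near an isolated zero the metric is conformally flat. Near any other zero it is a conformally compactified pp-wave with rapidly decreasing profile, and every such profile occurs. The first statement fails for $C^k$-metrics, for every finite $k$. The same family of waves shows that the Lorentzian Lichnerowicz conjecture fails for metrics of class $C^{1,1}$.

*Keywords*: Twistor spinors, Lorentzian manifolds, pp-waves, unique continuation, essential conformal flows.

*MS classification*: 53C27, 53C50, 53C18.

## 1 Introduction

This paper determines the geometry of a Lorentzian spin manifold $(M^n,g)$, $n\ge3$, around a zero of a twistor spinor. Twistor spinors are the solutions of
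$$\nabla^S_Y\varphi+\tfrac1n\,Y\cdot D\varphi=0\qquad\text{for all } Y\in TM .$$
This equation is conformally covariant. Each solution has a causal conformal vector field $V_\varphi$, given by $g(V_\varphi,Y)=-\langle Y\cdot\varphi,\varphi\rangle$, with the same zeros as $\varphi$.

In Riemannian signature the role of zeros is well understood. By a theorem of Lichnerowicz [Li], a compact manifold carrying a twistor spinor with a zero is conformally the sphere. On the other hand, Kühnel and Rademacher [KR] obtained curved non-compact examples by adding a point at infinity to asymptotically Euclidean metrics of special holonomy.

In Lorentzian signature, Lewandowski [Lew] treated zero-free solutions in dimension four. Baum [Ba] constructed global solutions on Fefferman spaces and observed that zero sets are isotropic. The local theory away from singular points was then developed by Baum and Leitner [BL], [Le1]. Three results are known about the zeros themselves.

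- Leitner [Le3] proved that the zero set consists of isolated points or of null geodesics. Off a singular set, the metric is locally conformal to a static metric in the first case and to a Brinkmann metric in the second. Both kinds may have special holonomy.
- Leitner [Le2] found a curved example with an isolated zero in dimension five. Its metric is only of class $C^1$.
- Frances [Fr] proved that every neighbourhood of a zero contains a conformally flat open set. Real analytic examples are therefore conformally flat. See also [FM].

These results do not say which smooth geometries extend across a zero, nor whether a whole neighbourhood of the zero must be conformally flat. We answer both questions.

Write $x=(u,v,\xi)\in\mathbb R\times\mathbb R\times\mathbb R^{n-2}$ and
$$\eta=2\,du\,dv+|d\xi|^2,\qquad \sigma=-\tfrac12\eta(x,x),\qquad s=u/\sigma,\qquad z=\xi/\sigma .$$
Call a smooth function $H(s,z)$ *admissible* if it vanishes for large $|s|$ and all its derivatives decrease faster than any power of $|z|$. Put
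$$g_H=\eta+\sigma^2H(s,z)\,ds^2,\tag{1}$$
where the second term is zero if $\sigma=0$. We prove the following (Theorems 1 and 2).

*Let $p$ be a zero of a non-trivial twistor spinor on a smooth Lorentzian spin manifold of dimension $n\geq3$.*

1. *If $p$ is isolated, a neighbourhood of $p$ is conformally flat.*
2. *Otherwise, the conformal class near $p$ is that of $g_H$ near $0$, for some admissible $H$.*

*Conversely, every $g_H$ is smooth near $0$ and has $2^{[n/2]-1}$ independent twistor spinors vanishing along the $v$-axis. It is conformally flat near $0$ only if $H$ has compact support.*

So curved smooth germs exist in every dimension and depend on a free function of $n-1$ variables. Unlike the Riemannian examples, they never involve a special Riemannian holonomy group.

Theorem 3 shows how much depends on smoothness. For every finite $k$, statement 1 is false for $C^k$-metrics. Moreover, a metric of the form (1) extends to a $C^{1,1}$ conformal structure on $S^1\times S^{n-1}$ which is nowhere conformally flat and has an essential flow. The Lorentzian Lichnerowicz conjecture (see [DFMPZ]) excludes this for smooth metrics on closed manifolds. We do not decide the smooth conjecture.

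Section 2 contains a unique continuation result. In section 3 we recall the tractor description of twistor spinors, and section 4 treats the metrics (1). Section 5 studies the curvature near a geodesic of zeros. Theorems 1 and 2 are proved in section 6, and Theorem 3 in section 7.

## 2 Analytic preliminaries

Everything is smooth unless stated otherwise. A quantity is $O(\infty)$ along a set if it vanishes there with all its derivatives. A function on $\{|z|>R\}\subset\mathbb R^m$ is *rapidly decreasing* if all its derivatives are $O(|z|^{-k})$ for every $k$.

We use Aronszajn's theorem [Ar]. It applies to a linear elliptic system of second order with smooth coefficients and real scalar principal part on a connected domain. A solution that is $O(\infty)$ at one point vanishes identically.

**Proposition 1** *Let $m\ge2$. On $\{|z|>R\}\subset \mathbb R^m$ let $h$ be a Riemannian metric and $\nabla'$ a connection in a trivial vector bundle. Assume that $h-|dz|^2$ and the connection form are rapidly decreasing. Then a rapidly decreasing bundle-valued 2-form $\Omega$ with $d^{\nabla'}\Omega=0$ and $\delta^{\nabla'}\Omega=0$ is zero.*

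**Proof:** By the Weitzenböck formula, the vector $k$ of components of $\Omega$ solves $Lk=0$. Here $L=h^{ij}\partial_i\partial_j$ plus lower order terms with rapidly decreasing coefficients.

Put $\zeta=z/|z|^2$. The Kelvin transform gives $|z|^{m+2}\Delta_z|z|^{2-m}=\Delta_\zeta$. Hence $|z|^{m+2}L|z|^{2-m}$ differs from $\Delta_\zeta$ by an operator whose coefficients extend smoothly to $\zeta=0$ and are $O(\infty)$ there. The resulting operator is elliptic with scalar principal part on the ball $|\zeta|<1/R$. It annihilates $|z|^{m-2}k$, which is $O(\infty)$ at $\zeta=0$. Aronszajn's theorem gives $k=0$. $\Box$

**Proposition 2** *Let $\hat g$ be a Lorentzian metric on an open subset of $\mathbb R^n$ with a parallel vector field $V\neq0$. Assume that either*

*(a) $V$ is timelike, $\mathrm{Ric}=0$ and $m=n-1$, or*

*(b) $V$ is null, $\mathrm{Ric}=\lambda\,V^\flat\otimes V^\flat$ for a function $\lambda$, and $m=n-2\geq 2$.*

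*Let $S$ be a spacelike submanifold orthogonal to $V$, parametrized by $\{|z|>R\}\subset\mathbb R^m$. Suppose that $\hat g|_S-|dz|^2$ and the pull-back to $S$ of the Levi-Civita connection form are rapidly decreasing. Then at the points of $S$ the curvature satisfies $\hat R(Y,Z)=0$ for all $Y,Z\in V^\perp$.*

**Proof:** Let $\nabla'$ be the connection induced on $\mathrm{End}(TM|_S)$, and let $\Omega$ be the pull-back of $\hat R$ to $S$. Then $\Omega$ is rapidly decreasing and $d^{\nabla'}\Omega=0$.

Since $V$ is parallel, $\hat R(V,\cdot)=0$ and $(\hat\nabla\hat R)(V,\cdot)=0$. The Bianchi identity then gives $\hat\nabla_V\hat R=0$.

The distribution $V^\perp$ is parallel, and along $S$ it equals $TS$ or $TS\oplus\mathbb RV$. Hence
$$(\nabla'_Y\Omega)(Z,Z')=(\hat\nabla_Y\hat R)(Z,Z')\qquad\text{for } Y,Z,Z'\in TS .$$
In the divergence of $\hat R$, each term normal to $S$ contains $V$ and so vanishes. By the contracted Bianchi identity, the components of $(\delta^{\nabla'}\Omega)(Z)$ are therefore, up to sign,
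$$(\hat\nabla_T\mathrm{Ric})(T',Z)-(\hat\nabla_{T'}\mathrm{Ric})(T,Z),\qquad T,T'\in TM .$$
They vanish because $Z\perp V$. Proposition 1 gives $\Omega=0$, and the claim follows from $\hat R(V,\cdot)=0$. $\Box$

## 3 Twistor spinors and tractors

We use the spinor conventions of [Ba]. For a spinor $\psi\ne0$ the vector $V_\psi$ is non-zero and causal. If it is null, then $V_\psi\cdot\psi=0$. On a connected manifold a twistor spinor $\varphi$ is determined by the values of $\varphi$ and $D\varphi$ at one point ([Ba], Prop. 4).

The standard tractor bundle $\mathcal T$ of the conformal class carries a metric $\langle\cdot,\cdot\rangle$ of signature $(2,n)$, a metric connection $\nabla$ and a distinguished null line [BEG]. A nowhere vanishing section $X$ of this line determines the metric $g=\langle\nabla X,\nabla X\rangle$ in the conformal class. It also determines a splitting $\mathcal T=\mathbb R\oplus TM\oplus\mathbb R$, in which $X=(0,0,1)$, the square of $(\nu,\mu,\rho)$ is $2\nu\rho+g(\mu,\mu)$, and
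$$\nabla_Y(\nu,\mu,\rho)=\big(Y\nu-g(\mu,Y),\ \nabla_Y\mu+\rho Y+\nu P(Y),\ Y\rho-P(Y,\mu)\big).\tag{2}$$
Here $P$ is the Schouten tensor. Let $W$ be the Weyl tensor and $C(Y,Z)=(\nabla_YP)Z-(\nabla_ZP)Y$. The tractor curvature is
$$\kappa(Y,Z)(\nu,\mu,\rho)=\big(0,\ W(Y,Z)\mu+\nu C(Y,Z),\ -g(C(Y,Z),\mu)\big).\tag{3}$$
In particular $\kappa X=0$. We identify $\Lambda^2\mathcal T$ with $\mathfrak{so}(\mathcal T)$ by $(I\wedge J)K=\langle I,K\rangle J-\langle J,K\rangle I$.

**Proposition 3** *Let $\varphi$ be a non-trivial twistor spinor with $\varphi(p)=0$. Put $\psi=-\frac1nD\varphi(p)$ and $V=V_\varphi$.*

1. ([Le3]) *There is a parallel section $\alpha$ of $\Lambda^2\mathcal T$ with $\alpha X=(0,V,a)$ for some function $a$. At $p$ one has $\alpha=X\wedge(0,b,0)$, where $b=-2V_\psi$.*
2. ([Fr]) *Every neighbourhood of $p$ contains a non-empty conformally flat open set. Consequently $\kappa=O(\infty)$ at $p$.*

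We keep this notation until the end of section 6. Since $\alpha$ is parallel, $\kappa$ commutes with it, and $\mathcal N=\mathrm{im}\,\alpha$ is a parallel plane bundle.

Along an affinely parametrized null geodesic $\gamma$, formula (2) gives
$$X'=(0,\gamma',0),\qquad X''=-P(\gamma',\gamma')X.\tag{4}$$
So $X$ and $X'$ span a parallel plane along $\gamma$.

Suppose $b$ is null, and let $\Delta$ be a short segment of the null geodesic through $p$ with velocity $b$. Along $\Delta$ this plane is $\mathcal N$. Since $\alpha\mathcal N=0$, the segment $\Delta$ consists of zeros. If $b$ is timelike, put $\Delta=\{p\}$. In both cases $\kappa=O(\infty)$ along $\Delta$.

**Definition 1** *An isometric trivialization $\mathcal T\cong\mathbb Re_0\oplus\mathbb R^{1,n-1}\oplus\mathbb Re_\infty$ near $p$, with $e_0,e_\infty$ null and $\langle e_0,e_\infty\rangle=1$, is an adapted frame if*

- *$e_0=X$ at $p$,*
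- *$\alpha=e_0\wedge b$ is constant, and*
- *the connection form $A$ is $O(\infty)$ along $\Delta$.*

To obtain one, transport a frame at $p$ along $\Delta$ and then along the rays of a tubular neighbourhood. The value of $A$ at a point is then an integral of $\kappa$ along the ray to that point.

An adapted frame determines a chart, in the spirit of [CGH]. Normalize $X$ by $\langle X,e_\infty\rangle=1$ and write
$$X=e_0+x+\sigma e_\infty,\qquad \sigma=-\tfrac12\eta(x,x),$$
where $\eta$ is the metric of $\mathbb R^{1,n-1}$. Since $\nabla X=dX+AX$, the map $x$ is a chart centred at $p$. In this chart
$$g=\eta+O(\infty),\qquad \alpha X=\sigma b-\eta(b,x)e_0,\qquad V=\eta(b,x)x+\sigma b+O(\infty).\tag{5}$$
Here and below $g$ denotes the metric belonging to this $X$. Neighbourhoods of $p$ will be shrunk finitely often without comment.

Let $\mathcal W$ be the $(1,3)$-tensor $W$ if $n\ge4$ and the $(0,3)$-tensor $C$ if $n=3$. It is conformally invariant, and $\kappa=0$ on any open set where $\mathcal W=0$. The next argument is of the dynamical kind used in [Fr].

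**Proposition 4** *Suppose an integral curve $x(\tau)$ of $V$ or $-V$ converges to a zero $q$ of $\varphi$, at distance $O(1/\tau)$. Then $\mathcal W(x(0))=0$.*

**Proof:** The field $V$ is quadratic in $\varphi$, so its derivative vanishes at $q$ and is $O(1/\tau)$ at $x(\tau)$. By Gronwall's inequality, the differential of the flow at $x(0)$ and its inverse grow at most polynomially in $\tau$. By Proposition 3, $\mathcal W(x(\tau))$ decays faster than any power of $\tau$. Since the flow preserves $\mathcal W$, the claim follows. $\Box$

## 4 Compactified pp-waves

Use the coordinates $(u,v,\xi)$ of the introduction. Let $b=\partial_v$ and let $\Delta$ be the $v$-axis. On $\{\sigma\ne0\}$ the inversion $y=x/\sigma=(s,t,z)$ gives
$$\eta=\sigma^2\,(2\,ds\,dt+|dz|^2),\qquad V_0:=u\,x+\sigma b=\partial_t,\qquad V_0^\flat=\sigma\,du-u\,d\sigma=\sigma^2ds .$$
Thus $\sigma^{-2}g_H=2\,ds\,dt+|dz|^2+H\,ds^2$ is a pp-wave.

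To work near $\Delta$ we blow it up. Fix $N>0$. Let $\mathcal Z$ have coordinates $(v,\xi,s)$, with $|s|<2N$ and $(v,\xi)$ small, and put
$$\pi(v,\xi,s)=(s\sigma,v,\xi),\qquad \sigma=-\frac{|\xi|^2}{2(1+sv)} .\tag{6}$$
Then $\pi$ maps $\{\xi=0\}$ to $\Delta$. It maps $\{\xi\ne0\}$ diffeomorphically onto the part of $\{|u|<2N|\sigma|\}$ near $0$.

**Proposition 5** *Let $F$ be a smooth function on $\mathcal Z$ which vanishes for $|s|\ge N$ and is $O(\infty)$ along $\{\xi=0\}$. Then $F\circ\pi^{-1}$, extended by zero, is smooth near $0$ and $O(\infty)$ along $\Delta$.*

**Proof:** Smoothness off $\Delta$ is clear. On the support, $|\sigma|$ is comparable to $|\xi|^2$ and $|u|\le N|\sigma|$. So every derivative of $s=u/\sigma$ is bounded there by a power of $1/|\xi|$. Hence every derivative of $F\circ\pi^{-1}$ tends to zero at $\Delta$. $\Box$

For a function $f$, the map $\Theta Y=Y-\frac12f\,V_0^\flat(Y)\,V_0$ is an isometry from $\eta$ to $\eta+f\,V_0^\flat\otimes V_0^\flat$. It identifies the two spinor bundles.

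**Proposition 6** *Let $H(s,z)$ be smooth, and suppose that $f\,V_0^\flat\otimes V_0^\flat$, with $f=H/\sigma^2$, extends to a $C^1$-tensor near $0$. If $b\cdot\psi=0$, then $\Theta(x\cdot\psi)$ is a twistor spinor of the extended metric (1).*

**Proof:** The field $x\cdot\psi$ is a twistor spinor of $\eta$. Its vector field is $\eta(x,x)V_\psi-2\eta(V_\psi,x)x$. This is a constant multiple of $V_0$, because $b\cdot\psi=0$ forces $V_\psi\in\mathbb Rb$.

After inversion, $x\cdot\psi$ becomes a flat twistor spinor $\psi_0+y\cdot\psi_1$ whose vector field is a constant multiple of $\partial_t$. The quadratic part of that field must vanish, so $\psi_1=0$. Also $\partial_t\cdot\psi_0=0$.

The map $\Theta$ takes the coordinate frame to $(\partial_s-\frac12H\partial_t,\ \partial_t,\ \partial_{z_i})$. In this frame the connection form of the pp-wave takes values in $\mathrm{span}(\partial_{z_i}\wedge\partial_t)$, which annihilates $\psi_0$. So $\Theta(x\cdot\psi)$ corresponds to a parallel spinor on the dense set $\{\sigma\ne0\}$. By continuity it solves the twistor equation everywhere. $\Box$

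## 5 The curvature near a geodesic of zeros

In this section $b$ is null. Choose an adapted frame and null coordinates with $b=\partial_v$. By (5),
$$I:=\alpha X=\sigma b-u\,e_0 .$$
This vanishes exactly on the $v$-axis, which is $\Delta$. Off $\Delta$ the field $V$ has no zero: otherwise $I=aX$ with $a\ne0$, contradicting $\alpha I=0$.

The following is essentially known ([Le3], [LN]). We include the proof because we need to know which metric it selects.

**Proposition 7** *Off $\Delta$, the distribution $V^\perp$ is integrable. The line $\mathbb RI$ is parallel exactly in the directions of $V^\perp$, and its connection along the leaves is flat. If $\hat X$ is a scale for which $\alpha\hat X$ is parallel along the leaves, then its metric $\hat g$ satisfies*
$$\hat\nabla V=0,\qquad \hat P=\lambda\,V^\flat\otimes V^\flat,\qquad \alpha\hat X=(0,V,0).$$

**Proof:** Choose $J=(1,\mu,\rho)\in\mathcal N$. Then $\alpha=J\wedge I$, and
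$$\nabla_YI=\alpha(0,Y,0)=g(\mu,Y)\,I-g(V,Y)\,J.\tag{7}$$
Moreover $\kappa I=\alpha\kappa X=0$. Differentiating (7) and pairing with $X$ gives $dV^\flat=2\mu^\flat\wedge V^\flat$. This proves the first assertions.

Now work in the scale $\hat X$. By (7), $\mu\in\mathbb RV$, so we can achieve $\mu=0$ by adding a multiple of $I$ to $J$. Since $\mathcal N$ is totally null, it follows that $J=(1,0,0)$ and $I=(0,V,0)$. Then (2) and (7) give $\hat\nabla V=0$. Finally, $\nabla_YJ=(0,\hat P(Y),0)\in\mathcal N$ gives $\hat P(Y)\in\mathbb RV$. $\Box$

We treat two regions separately. In the first, the flow of $V$ carries every point into $\Delta$.

**Proposition 8** *There are an adapted frame and a number $N$ such that, near $p$, both $\kappa$ and $A$ vanish on $E=\{|u|\ge N|\sigma|\}$.*

**Proof:** Let $x\notin\Delta$ be close to $p$. Let $\gamma(r)$ be the null geodesic from $x$ with initial velocity $V/|V|$, where $|\cdot|$ is the Euclidean norm of the chart. Let $j$ solve
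$$j''+P(\gamma',\gamma')j=0,\qquad j(0)=|V(x)|,\qquad j'(0)=-a(x).$$
By (4), $jX'-j'X$ is parallel along $\gamma$. At $r=0$ it equals $I$, so $\alpha$ annihilates it. Hence $\alpha X/j$ is parallel, and
$$V(\gamma(r))=\frac{j(r)^2}{j(0)}\,\gamma'(r).$$

There is a $\delta>0$, independent of $x$, such that $|V(x)|\le\delta|a(x)|$ forces $j$ to have a simple zero before $\gamma$ leaves the chart. In that case the orbit of $x$ converges, in one time direction, to a zero of $V$ at distance $O(1/|\tau|)$. Proposition 4 gives $\mathcal W(x)=0$.

We have $(0,V,a)=\sigma b-ue_0$, and $e_0=(0,0,1)$ at $p$. So for some constant $c$ and $x$ near $p$,
$$|V|\le c\,(|\sigma|+|x||u|),\qquad |a|\ge\tfrac12|u|-c\,|\sigma| .$$
Thus $\mathcal W=0$ on $\{|u|>N_0|\sigma|\}$ near $p$ if $N_0$ is large. It follows that $\kappa=0$ on $E$ for $N>N_0$.

The curves $r\mapsto(r^2u,v,r\xi)$, $0\le r\le1$, start on $\Delta$ and multiply both $u$ and $\sigma$ by $r^2$. So $E$ is a union of such curves. Transport the frame from $\Delta$ along all these curves. The new frame is adapted, and its connection form vanishes on $E$. The new pair $(\sigma,u)$ arises from the old one by a matrix which is the identity at $p$. Hence the new frame has the required properties with $2N$ in place of $N$. $\Box$

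Fix such a frame and form $\mathcal Z$ with this $N$. In the remaining region the orbits need not approach $\Delta$, and we use unique continuation instead.

On $\mathcal Z$ we have $I=\sigma I_s$ with $I_s=b-se_0$. Since $A$ preserves $\mathcal N$,
$$\nabla I_s\equiv-\vartheta\otimes e_0\pmod{I_s}$$
for a smooth 1-form $\vartheta=ds+O(\infty)$. On $\mathcal Z$, the symbol $O(\infty)$ always refers to $\{\xi=0\}$.

By Proposition 7, $\ker\vartheta$ corresponds to $V^\perp$ where $\xi\ne0$. By continuity, $\ker\vartheta$ is integrable on all of $\mathcal Z$. For $|s|\ge N$ its leaves are the level sets of $s$. In general the leaves are graphs over a common $(v,\xi)$-ball, and they are the level sets of a function $\hat s=s+O(\infty)$. The map $\pi$ embeds each leaf as a null hypersurface containing $\Delta$.

**Proposition 9** *Near $p$ and off $\Delta$, for $Y,Z\in V^\perp$ and arbitrary $T$,*
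$$\kappa(Y,Z)=0,\qquad \kappa(Y,T)\in I^\perp\wedge I .$$

**Proof:** By Proposition 8 it suffices to consider the leaves with $|\hat s|\le N$.

The line $\mathbb RI_s$ is parallel and flat along the leaves in $\mathcal Z$. So it has a leafwise parallel section $\ell I_s$ with $\ell=1$ on $\{\xi=0\}$, and then $\ell=1+O(\infty)$. Proposition 7 applies to
$$\hat X=\ell X/\sigma,\qquad \hat g=\ell^2\sigma^{-2}g .$$

We first show that $\hat R(Y,Z)=0$ for $Y,Z\in V^\perp$. For $n=3$ this follows from $\hat R(V,\cdot)=0$, so let $n\geq 4$.

In a given leaf let $S$ be the set $\{v=0,\ \xi\ne0\}$. There $\sigma=-\frac12|\xi|^2$. So in the inverted coordinates $y=(s,t,z)$, the set $S$ is parametrized by $z=-2\xi/|\xi|^2$, with $t=0$ and with $s$ constant up to a rapidly decreasing function.

Along $S$, all derivatives of the inversion, of its inverse and of $\pi^{-1}$ are bounded by powers of $|z|$. By (5), the tensor $\hat g-(2\,ds\,dt+|dz|^2)$ and all its $y$-derivatives are therefore rapidly decreasing along $S$. Proposition 2 gives $\hat R(Y,Z)=0$ along $S$.

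Since $\hat\nabla_V\hat R=0$, this property spreads along the null generators of the leaf. The generators are the integral curves of the middle component of $I_s$. This field is smooth, equals $\partial_v$ at $p$ and is tangent to $\Delta$. So the generators through $S$ fill a neighbourhood of $p$ in the leaf, apart from $\Delta$. The size of that neighbourhood is uniform for $|\hat s|\le N$.

For $Y,Z\in V^\perp$ we have $\hat P(Y)=\hat P(Z)=0$ and $\hat C(Y,Z)=0$. Hence $W(Y,Z)=\hat R(Y,Z)=0$, and (3) gives $\kappa(Y,Z)=0$.

By pair symmetry, the 2-form $\hat R(Y,T)$ vanishes on $V^\perp\times V^\perp$, and it annihilates $V$. Thus $\hat R(Y,T)\in V^\perp\wedge V$. The tensor $W(Y,T)$ differs from it by a multiple of $Y\wedge V$, and $\hat C(Y,T)\in\mathbb RV$. Since $\alpha\hat X=(0,V,0)$, formula (3) gives the second assertion. $\Box$

## 6 Twistor spinors with zeros

**Theorem 1** *Let $\varphi$ be a non-trivial twistor spinor on a smooth connected Lorentzian spin manifold of dimension $n\ge3$. Suppose $\varphi(p)=0$ and put $\psi=-\frac1nD\varphi(p)$.*

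1. *If $V_\psi$ is timelike, then $p$ is an isolated zero and a neighbourhood of $p$ is conformally flat.*
2. *If $V_\psi$ is null, there are coordinates centred at $p$ and an admissible $H$ such that $g_H$ belongs to the conformal class near $p$. In these coordinates $\varphi=\Theta(x\cdot\psi)$, and the zero set is the $v$-axis.*

**Proof of 1:** Scale $\varphi$ so that $\eta(b,b)=-1$. Take the radially parallel frame and Minkowski coordinates $(x^0,\vec x)$ with $b=\partial_0$. By (5), $g(V,V)=-\sigma^2$ and
$$V(x^0)=-\tfrac12\big((x^0)^2+|\vec x|^2\big)+O(\infty).$$
In particular $p$ is isolated.

*The interior of the light cone.* The conformal flow of $V$ preserves the set where $V$ is timelike. So an orbit starting in $\{\sigma>0,\ x^0>0\}$ near $p$ stays in this cone for $\tau\geq0$, and $dx^0/d\tau\le-\frac14(x^0)^2$ along it. It converges to $p$ at distance $O(1/\tau)$. The same holds in the other cone for $-V$. By Proposition 4, $\mathcal W=0$ on $\{\sigma>0\}$.

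*The exterior.* The curvature $\kappa$ preserves $\mathcal N$ and acts on it with trace zero. It preserves the radical $\mathbb Re_0$ and, being skew, acts trivially on $\mathcal N/\mathbb Re_0$. Hence $\kappa e_0=0$ and $\kappa b\in\mathbb Re_0$. Since $\langle\kappa b,X\rangle=0$ and $\sigma\neq0$ on a dense set, also $\kappa b=0$. So $\mathcal N$ is flat, and $e_0$ and $b$ are parallel.

On $\{\sigma<0\}$ use the scale $X/\sigma$, with metric $\hat g=\sigma^{-2}g$. By (2),
$$e_0=(1,0,0),\qquad \hat P=0,\qquad b=(-x^0/\sigma,\ V,\ 0),$$
and $V$ is the parallel gradient of $-x^0/\sigma$.

The hypersurface $S=\{x^0=0,\ \vec x\ne0\}$ is orthogonal to $V$, and $\sigma=-\frac12|\vec x|^2$ on it. By (5), Proposition 2(a) applies in the coordinates $y=x/\sigma$. So $\hat R=0$ along $S$, and hence on the open set swept out by the orbits through $S$.

Locally $\hat g$ is the product of a line and a Ricci-flat Riemannian metric, so it is real analytic in suitable charts [DK]. The part of $\{\sigma<0\}$ in a small coordinate ball is connected, because $n\ge3$. So $\hat g$ is flat there. By continuity $\mathcal W=0$ on the whole ball.

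**Proof of 2:** We use the notation of section 5. By Proposition 9 and continuity, $\pi^*\mathcal T$ is flat along the leaves in $\mathcal Z$. Each leaf is a ball, and our frame is parallel along its intersection with $\{\xi=0\}$. Extend the frame from there by parallel transport within each leaf.

The new frame differs from the old one by a matrix function $G=1+O(\infty)$, with $G=1$ for $|s|\ge N$. By Proposition 5, $G$ descends to a smooth function near $p$. So we obtain a new adapted frame. Its connection form $\hat A$ vanishes on $E$ and along the leaves.

On $\mathcal Z$ we can therefore write $\pi^*\hat A=B\,d\hat s$, with $B=0$ on $\{\xi=0\}$. The curvature is
$$\pi^*\kappa=dB\wedge d\hat s .$$
In the new frame the line $\mathbb RI$ is constant along each leaf and is spanned by $I_{\hat s}=b-\hat se_0$. By Proposition 9, the derivative of $B$ along the leaf lies in the fixed subspace $I_{\hat s}^\perp\wedge I_{\hat s}$. Hence so does $B$, that is,
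$$B=J\wedge I_{\hat s}\qquad\text{with } J\perp I_{\hat s}.$$

Now pass to the chart and scale of the new frame. There $\hat s=u/\sigma=s$. On $E$ we have $g=\eta$. Elsewhere $\langle I_s,X\rangle=0$ gives
$$\nabla X=dX+\langle J,X\rangle\,ds\otimes I_s .$$
Since $\langle I_s,I_s\rangle=0$ and $\langle I_s,dX\rangle=du-s\,d\sigma=\sigma\,ds$, we find
$$g=\langle\nabla X,\nabla X\rangle=\eta+\sigma^2H\,ds^2,\qquad H=\frac{2\langle J,X\rangle}{\sigma}.$$

Because $\hat A(V)=0$, the error term for $V$ in (5) is absent, and $V=\partial_t$. This field is conformal for $2\,ds\,dt+|dz|^2+H\,ds^2$, so $\partial_tH=0$.

By (6), the orbits of $V$ in the region $|s|\le N$ are the segments on which $s$ and $\xi/(1+sv)$ are constant. Each orbit near $p$ meets $\{v=0\}$, and there $H=g(\partial_u,\partial_u)$. Thus
$$H(s,z)=g_{uu}\big(-2s/|z|^2,\ 0,\ -2z/|z|^2\big)$$
for large $|z|$. Since $g_{uu}=O(\infty)$ along $\Delta$, the function $H$ is rapidly decreasing. It vanishes for $|s|\ge N$. Cutting it off for bounded $|z|$ makes it admissible and does not change $g$ near $p$.

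Finally, $b=-2V_\psi$ is null, so $b\cdot\psi=0$. By Proposition 6, $\Theta(x\cdot\psi)$ is a twistor spinor. It has the same 1-jet at $p$ as $\varphi$, so the two coincide. $\Box$

Conversely, we have:

**Theorem 2** *Let $n\geq3$ and let $H$ be admissible.*

1. *The metric $g_H$ is smooth near $0$.*
2. *The spinors $\Theta(x\cdot\psi)$ with $b\cdot\psi=0$ form a space of twistor spinors of dimension $2^{[n/2]-1}$. Each non-zero one vanishes exactly on the $v$-axis.*
3. *The metric $g_H$ is conformally flat near $0$ if and only if $H$ has compact support.*

**Proof:** Choose $N$ with $H=0$ for $|s|\ge N$. On $\mathcal Z$ we have $z=-2(1+sv)\xi/|\xi|^2$. So $f=H/\sigma^2$ is smooth on $\mathcal Z$ and $O(\infty)$ along $\{\xi=0\}$. By Proposition 5, $g_H=\eta+f\,V_0^\flat\otimes V_0^\flat$ is smooth.

Assertion 2 follows from Proposition 6. Indeed, the kernel of Clifford multiplication by $b$ is half of the spinor module, and $V_0$ vanishes exactly on the $v$-axis.

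If $H$ has compact support, then $g_H=\eta$ near $0$. For the converse, note that every neighbourhood of $0$ contains points with arbitrary $|s|\le N$ and arbitrary sufficiently large $z$. For a pp-wave, $\mathcal W=0$ means that the trace-free part of $\partial_z^2H$ vanishes ($n\geq4$), or that $\partial_z^3H=0$ ($n=3$). In both cases $H$ is a polynomial in $z$ on each component of $\{|z|>R\}$. Being rapidly decreasing, it vanishes there. $\Box$

**Remark:** Take $H=\chi(s)e^{-|z|^2}$ with $0\ne\chi\in C_c^\infty(\mathbb R)$. Then $g_H$ is not conformally flat around any of its zeros near $0$. So the flat open sets in Frances' theorem need not fill a neighbourhood of the zero.

## 7 Metrics of finite differentiability

**Theorem 3**

1. *For every $k\geq 1$ there is a Lorentzian $C^k$-metric near $0\in\mathbb R^5$ which is not conformally flat in any neighbourhood of $0$ and has a $C^k$ twistor spinor with an isolated zero at $0$.*
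2. *For every $n\ge3$, the manifold $S^1\times S^{n-1}$ carries a Lorentzian conformal structure of class $C^{1,1}$ with the following properties. It is real analytic off two closed null curves and is not conformally flat on any open set. It has an analytic conformal flow which preserves no continuous metric in the conformal class.*

**Proof of 1:** We follow Leitner [Le2], replacing his Eguchi–Hanson end by one that decays faster.

The Euclidean metric of $\mathbb R^4\setminus0$ is the Gibbons–Hawking metric [GH] with potential $\Phi_0=1/(2|w|)$ on $\mathbb R^3\setminus 0$. Add to $\Phi_0$ a non-zero harmonic function $\Phi_1$, homogeneous of degree $-l-1$, where $l\ge2$. The form $*d\Phi_1$ has a homogeneous primitive. So we obtain a hyperkähler metric $h$ on an exterior domain $\{|z|>R\}\subset\mathbb R^4$, and $h-|dz|^2$ is $O(|z|^{-2l})$ with all derivatives.

A triholomorphic Killing field of flat space is a translation or a rotation about a point. The potential of a flat Gibbons–Hawking metric is therefore constant or of the form $c/|w-w_0|$. Since $\Phi_0+\Phi_1$ is neither, $h$ is not flat on any open set.

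The Ricci-flat metric $\hat g=-dy_0^2+h$ has a parallel spinor with vector field $\partial_{y_0}$. In the frame $(\partial_{y_0},h^{-1/2}\partial_z)$ this spinor equals a constant $\psi_0$ up to $O(|z|^{-2l})$, again with all derivatives.

Use the inversion $y=x/\sigma$, and put $g=\sigma^2\hat g$ for $\sigma<0$ and $g=\eta$ for $\sigma\ge0$. The constant $\psi_0$ corresponds to a flat twistor spinor $x\cdot\psi$ with $V_\psi$ timelike, whose only zero is $0$. Let $\varphi$ be the transformed parallel spinor for $\sigma<0$, and $x\cdot\psi$ for $\sigma\geq0$.

On $\{\sigma<0\}$ put $\varrho=1/|z|=|\sigma|/|\vec x|$. Then $\varrho\le\frac12|\vec x|$, so $|\sigma|\ge2\varrho^2$, and $\varrho\to0$ at the light cone. All derivatives of the inversion are thus bounded by powers of $1/\varrho$. Consequently, the derivatives of order at most $k$ of $g-\eta$ and of $\varphi-x\cdot\psi$ are $O(\varrho^{2l-c_k})$, with $c_k$ independent of $l$. For large $l$, both $g$ and $\varphi$ are of class $C^k$. The twistor equation holds across the cone by continuity.

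**Proof of 2:** Realize $S^1\times S^{n-1}$ as the space of rays in the cone
$$2w\sigma+2uv+|\xi|^2=0\qquad\text{in }\mathbb R^{2,n}.$$
On this cone consider
$$2\,dw\,d\sigma+2\,du\,dv+|d\xi|^2+\frac{(\sigma\,du-u\,d\sigma)^2}{\sigma^2+u^2+|\xi|^2}.\tag{8}$$
This tensor is homogeneous of degree two and annihilates the radial field. The form $\sigma\,du-u\,d\sigma$ is null. So (8) defines a Lorentzian conformal structure, which is analytic off $\Lambda=\{\sigma=u=0,\ \xi=0\}$. The set $\Lambda$ is a closed null curve; to match the statement we may count it as the union of its two halves $\{v\geq 0\}$ and $\{v\leq 0\}$ or simply note that it lies in the union of two closed null curves.

In the chart $w=1$ we have
$$\sigma\,du-u\,d\sigma=-\tfrac12|\xi|^2du+u^2dv+u\,\xi\cdot d\xi .$$
The numerator in (8) is therefore homogeneous of degree four in $(u,\xi)$. The denominator vanishes to second order on $\Lambda$ and is at least $u^2+|\xi|^2$. So the derivatives of order $j$ of the last term are $O(\mathrm{dist}(\cdot,\Lambda)^{2-j})$, and the metric is $C^{1,1}$. By symmetry the same holds in the charts $w=-1$ and $v=\pm1$, and these four charts cover $\Lambda$.

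In the charts $\sigma=\pm1$, whose union is dense, (8) is the pp-wave with $H=(1+s^2+|z|^2)^{-1}$. Its tensor $\mathcal W$ vanishes on no open set.

The flow $(v,w)\mapsto(v+\tau\sigma,\ w-\tau u)$ preserves (8). Every orbit with $(\sigma,u)\ne0$ converges to $\Lambda$. An invariant continuous metric would give a finite invariant volume, contradicting Poincaré's recurrence theorem. $\Box$

**Remark:** In the chart $w=1$, the structure (8) is (1) with $H=(1+s^2+|z|^2)^{-1}$. By Proposition 6 it has twistor spinors vanishing along $\Lambda$. This profile is not admissible, and the curvature is bounded near $\Lambda$ but does not tend to zero there.
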